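\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sym}{\Lambda}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{The Hopf algebras of $q$-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellis and Khovanov attached to each scalar $q$ a self-dual $q$-Hopf algebra $\sym^q$ and determined its structure at $q=-1$. We determine it for every nonzero $q$ which is not a root of unity. It is a free algebra, obtained from the noncommutative symmetric functions by killing finitely many explicit primitive elements, and none is killed if $q$ is real and positive. We also show, over any field and with roots of unity allowed, that $\sym^q$ grows exponentially unless $q$ is $0$, $1$ or $-1$.
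\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Symmetric functions and the parameter $q$}

Fix a field $\Bbbk$ and a scalar $q\in\Bbbk$. The free algebra $\sym'=\Bbbk\langle h_1,h_2,\ldots\rangle$, with $\deg h_n=n$, has a $q$-twisted coproduct and a symmetric bilinear form which counts double cosets of Young subgroups by length. Write $\I$ for the radical of this form and $\sym=\sym^q=\sym'/\I$ for the algebra of \emph{$q$-symmetric functions}. We call $q$ \emph{degenerate} if $\I\neq0$.

The value $q=1$ gives the classical symmetric functions, and $q=0$ gives $\Bbbk[h_1]$. Ellis and Khovanov \cite{EK} treated $q=-1$. They found a presentation, bases indexed by partitions, and the primitive elements \cite[Corollaries 2.12 and 2.13, Proposition 3.3]{EK}. Thibon and Ung \cite{TU} had shown that a generic $q$ is not degenerate; in characteristic zero it is enough that $q$ not be an algebraic integer \cite[Proposition 12.38]{AM1}. Every root of unity is degenerate, by an observation of Ragavender \cite[Lemma 6.2]{Rag}. So are certain other algebraic integers, which are tabulated through degree $7$ in \cite[Section 5.2]{EK}. Li \cite[Section 2]{Li} remarks that the radical is understood only at $q=\pm1$, and we are not aware of a later description.

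Our answer involves one sequence of rational functions. Identify a composition $\alpha=(a_1,\ldots,a_r)$ of $n$ with the set $J\subseteq[n-1]=\{1,\ldots,n-1\}$ of its proper partial sums, and put $\kappa(J)=\kappa(\alpha)=\sum_{i<j}a_ia_j$. For fixed $n$, define $g_J\in\Q(t)$ and $\gamma_n\in\Q(t)$ by
\begin{equation}\label{eq-g}
g_\emptyset=1,\qquad g_J=\sum_{K\subseteq J}(-1)^{|K|}t^{\kappa(K)}g_K,\qquad\gamma_n=g_{[n-1]}.
\end{equation}
Solving for $g_J$ only requires division by polynomials $1\pm t^k$ with $k\geq1$. So if $q$ is not a root of unity we may set
\begin{equation*}
P_n=\sum_{J\subseteq[n-1]}(-1)^{|J|}g_J(q)\,h_J,\qquad Z(q)=\{n\geq1:\gamma_n(q)=0\},
\end{equation*}
where $h_J=h_\alpha=h_{a_1}\cdots h_{a_r}$.

\begin{thm}\label{thm-structure}
Suppose that $q$ is nonzero and is not a root of unity.
\begin{enumerate}
\item The ideal $\I$ is generated by the $P_n$ with $n\in Z(q)$. The algebra $\sym$ is freely generated by the $h_n$ with $n\notin Z(q)$, and the $P_n$ with $n\notin Z(q)$ form a basis of its primitive elements.
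\item The set $Z(q)$ is finite. In particular, the Hilbert series of $\sym$ is the rational function
\begin{equation*}
\sum_{n\geq0}\dim(\sym_n)z^n=\frac{1-z}{1-2z+(1-z)\sum_{n\in Z(q)}z^n}.
\end{equation*}
\end{enumerate}
\end{thm}

The proof bounds the elements of $Z(q)$ explicitly, so for algebraic $q$ a finite computation yields the whole presentation. It also locates the degenerate values.

\begin{thm}\label{thm-location}
Let $\Bbbk=\C$.
\begin{enumerate}
\item The only positive real degenerate value is $q=1$. For $0<q<1$ the form is positive definite on the real span of the $h_\alpha$.
\item The nonzero degenerate values lie in the annulus $1/\sqrt6\leq|q|\leq\sqrt6$, and their set of accumulation points is exactly the unit circle.
\end{enumerate}
\end{thm}

One might hope that each further root of unity gives a theory of the same size as those at $q=\pm1$. This fails for every one of them.

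\begin{thm}\label{thm-growth}
For any field $\Bbbk$ and any $q\in\Bbbk$, the limit $\rho(q)=\lim_n(\dim\sym_n)^{1/n}$ exists and lies in $[1,2]$.
\begin{enumerate}
\item $\rho(q)=1$ if and only if $q\in\{0,1,-1\}$.
\item $\rho(q)<2$ if and only if $q$ is degenerate. For each $r<2$, only finitely many $q\in\Bbbk$ have $\rho(q)\leq r$.
\item The ideal $\I$ is finitely generated if and only if $q$ is neither zero nor a root of unity.
\end{enumerate}
\end{thm}

\subsection{Outline of this paper}

Section \ref{sec-structure} constructs the $P_n$ as eigenvectors of a triangular operator built from the antipode, computes their norms, and proves Theorem \ref{thm-structure}(1). Free generation by primitives away from roots of unity is a familiar phenomenon. It underlies the determinant formulas of Zagier \cite{Zag} and Varchenko \cite{Var}, and the rigidity theorem of Aguiar and Mahajan for $q$-bimonoids \cite{AM2}. The additional work here is to control the norms of the primitives in all degrees at once.

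This is done in Section \ref{sec-zeros}. We expand $\gamma_n$ in a series which tends to $1$ throughout the open unit disc, and which for $0<q<1$ is the probability of an explicit event.

Section \ref{sec-growth} proves Theorem \ref{thm-growth}. Inside a quantum shuffle algebra \cite{Ros} we pass repeatedly to Dyck words, each time roughly squaring or cubing the number of primitive elements. The truncated coproduct used for this is modelled on that of slope subalgebras, as in Negu\c{t} \cite{Neg}. Section \ref{sec-data} lists the low degree values that we need.

Two things are missing from a complete description of the family $\sym^q$. At roots of unity of order at least $3$ we do not determine the Hilbert series or the infinitely many defining relations. We also do not know whether any negative real number other than $-1$ is degenerate; we expect that none is.

\section{The structure of $\sym$ away from roots of unity}\label{sec-structure}

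\subsection{$q$-bialgebras and the bilinear form}\label{subsec-setup}

In this section $q\neq0$, and $|x|$ is the degree of a homogeneous element. All our $q$-bialgebras $H$ are connected and $\N$-graded, with $\N=\{0,1,\ldots\}$. The coproduct is an algebra map for the product
$(x\otimes y)(x'\otimes y')=q^{|y||x'|}xx'\otimes yy'$.
We write $\Delta_{a,b}$ for its component in $H_a\otimes H_b$, and $\Delta^{(k)}$ for the iterated coproduct with $k$ factors. There is always an antipode $S$, and it satisfies \cite[Section 9.4]{Maj}
\begin{equation}\label{eq-antipode}
S(xy)=q^{|x||y|}S(y)S(x),\qquad
\Delta S(x)=\sum q^{|x_{(1)}||x_{(2)}|}S(x_{(2)})\otimes S(x_{(1)}).
\end{equation}

We recall the following from \cite[Section 2.1]{EK}. The coproduct of $\sym'$ is $\Delta(h_n)=\sum_ih_i\otimes h_{n-i}$, with $h_0=1$. Different degrees are orthogonal, and for compositions $\alpha,\beta$ of $n$ one has $(h_\alpha,h_\beta)=\sum_wq^{\ell(w)}$, summed over the minimal representatives of $S_\alpha\backslash S_n/S_\beta$. The form is symmetric and $(xy,z)=(x\otimes y,\Delta z)$, where $(x\otimes y,x'\otimes y')=(x,x')(y,y')$. Consequently $\sym$ is a quotient $q$-bialgebra of $\sym'$.

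Let $\chi:\sym'\to\Bbbk$ be the algebra map with $\chi(h_n)=1$ for all $n$. In degree $n$ it equals $(h_n,\cdot)$, so it descends to $\sym$. If $x$ is primitive of degree $n$, in $\sym'$ or in $\sym$, then adjointness gives
\begin{equation}\label{eq-primitive}
(x,h_\alpha)=\begin{cases}\chi(x)&\text{if }\alpha=(n),\\0&\text{otherwise.}\end{cases}
\end{equation}
So $\sym_n$ contains at most one primitive element with $\chi=1$. When there is one we call it $p_n$ and say that \emph{$p_n$ exists}.

Let $x_1,x_2,\ldots$ satisfy $x_jx_i=qx_ix_j$ for $i<j$. Following $\Delta^{(r)}$ by $h_n\mapsto x_i^n$ in the $i$-th factor gives an algebra map
\begin{equation*}
u\longmapsto\sum_{a_1,\ldots,a_r\geq0}(u,h_{a_1}\cdots h_{a_r})\,x_1^{a_1}\cdots x_r^{a_r}
\end{equation*}
from $\sym$ to a skew polynomial ring, and this map is injective in degrees at most $r$ (compare \cite{TU,Li}). Hence $\sym$ has no zero divisors. If $q$ has finite order $L$, then $h_1^L$ maps to the central element $\sum x_i^L$ by the $q$-binomial theorem. So $h_1^L$ is central in $\sym$ and $q$ is degenerate, as in \cite{Rag}.

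Finally, an \emph{alphabet} is a finite set $X$ of letters with positive integer degrees. The quantum shuffle algebra $\Sh(X)$ \cite{Ros} is the $q$-bialgebra which has the words in $X$ as a basis and deconcatenation as coproduct. The product $u*v$ is the sum of all shuffles of $u$ and $v$, with a factor $q^{|x||y|}$ whenever a letter $x$ of $u$ stands to the right of a letter $y$ of $v$. The subalgebra generated by the letters is the Nichols algebra $\B(X)$.

Suppose that $u_1,\ldots,u_k$ are homogeneous primitive elements of a $q$-bialgebra $H$. Multiplying out their coproducts and reading tensors as words, we get
\begin{equation}\label{eq-shuffle}
\text{the component of }\Delta^{(m)}(u_1\cdots u_k)\text{ in }H_{>0}^{\otimes m}=
\begin{cases}u_1*\cdots*u_k&\text{if }m=k,\\0&\text{if }m>k.\end{cases}
\end{equation}

\subsection{Power sums and their norms}

For the rest of this section, $q$ is not a root of unity.

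\begin{prop}\label{prop-P}
The element $P_n\in\sym'$ is primitive, and
\begin{equation}\label{eq-norm}
(P_n,P_n)=\chi(P_n)=q^{\binom n2}\gamma_n(q).
\end{equation}
Moreover $\gamma_n(1/t)=t^{\binom n2}\gamma_n(t)$.
\end{prop}

\begin{proof}
Let $R$ be the anti-automorphism of the algebra $\sym'$ which fixes each $h_n$. The map $x\otimes y\mapsto Ry\otimes Rx$ is an anti-automorphism of the twisted tensor square and fixes each $\Delta(h_n)$. Hence $\Delta R(x)=\sum Rx_{(2)}\otimes Rx_{(1)}$. Put $T=RS$. By \eqref{eq-antipode},
\begin{equation}\label{eq-T}
T(xy)=q^{|x||y|}T(x)T(y),\qquad\Delta_{a,b}T=q^{ab}(T\otimes T)\Delta_{a,b}.
\end{equation}
The antipode axiom gives $S(h_n)=\sum_{J\subseteq[n-1]}(-1)^{|J|+1}h_J$, and $R$ fixes this element. Therefore
\begin{equation}\label{eq-triangular}
T(h_K)=q^{\kappa(K)}\sum_{K\subseteq J\subseteq[n-1]}(-1)^{|J|+1}h_J.
\end{equation}
Comparing with \eqref{eq-g}, we see that $TP_n=-P_n$.

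Let $a,b>0$ with $a+b=n$. By \eqref{eq-T}, the operator $q^{ab}T\otimes T$ sends $\Delta_{a,b}P_n$ to its negative. By \eqref{eq-triangular} this operator is triangular, with diagonal entries of the form $\pm q^e$ with $e\geq1$. None of them equals $-1$, so $\Delta_{a,b}P_n=0$. Thus $P_n$ is primitive.

The transformation $(f_J)_J\mapsto\big(\sum_{K\subseteq J}(-1)^{|K|}f_K\big)_J$ is an involution, so \eqref{eq-g} implies
\begin{equation}\label{eq-inverted}
t^{\kappa(J)}g_J=\sum_{K\subseteq J}(-1)^{|K|}g_K.
\end{equation}
For $J=[n-1]$ and $t=q$, the right side is $\chi(P_n)$ and the left side is $q^{\binom n2}\gamma_n(q)$. The coefficient of $h_n$ in $P_n$ is $1$, so $(P_n,P_n)=\chi(P_n)$ by \eqref{eq-primitive}. Lastly, \eqref{eq-inverted} says that the functions $t^{\kappa(J)}g_J(t)$ solve \eqref{eq-g} with $t$ replaced by $1/t$. Hence they equal $g_J(1/t)$.
\end{proof}

\subsection{Generators and relations}

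\begin{lem}\label{lem-free}
Let $A$ be a $q$-bialgebra which is freely generated as an algebra by homogeneous primitive elements. Then these generators span the primitives of $A$. A morphism of $q$-bialgebras $f:A\to H$ which is injective on their span is injective.
\end{lem}

\begin{proof}
Every primitive element satisfies $Sx=-x$, so it is fixed by $S^2$. By \eqref{eq-antipode}, $S^2$ multiplies a product of generators of degrees $a_1,\ldots,a_r$ by $q^{2\sum_{i<j}a_ia_j}$. For $r\geq2$ this scalar is not $1$, which proves the first claim.

Suppose $x\neq0$ is a homogeneous element of $\ker f$ of least degree $n$. Then $f\otimes f$ is injective on $A_a\otimes A_b$ for $a,b<n$, so $x$ is primitive. This contradicts the hypothesis on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}(1)]
The difference $P_n-h_n$ is a polynomial in $h_1,\ldots,h_{n-1}$, so the $P_n$ freely generate $\sym'$. By \eqref{eq-primitive} and \eqref{eq-norm}, $P_n\in\I$ exactly when $n\in Z(q)$. Let $A$ be the quotient of $\sym'$ by the ideal which these $P_n$ generate. It is a $q$-bialgebra, freely generated by the remaining $P_n$. These have distinct degrees and nonzero images in $\sym$. By Lemma \ref{lem-free} the surjection $A\to\sym$ is an isomorphism, and the primitives are as stated. The substitution $P_n\mapsto h_n$, for $n\notin Z(q)$, is unitriangular on the free generators of $A$, and so it is an automorphism.
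\end{proof}

Let $V_n(t)$ be the matrix, indexed by compositions of $n$, whose $(\alpha,\beta)$ entry is the coefficient of the word $\alpha$ in $b_1*\cdots*b_s$ at $q=t$. Here $\beta=(b_1,\ldots,b_s)$, and the letter $b$ has degree $b$. The entries lie in $\Z[t]$, they vanish unless $\alpha$ is a rearrangement of $\beta$, and $V_n(0)$ is the identity. With $\alpha=(a_1,\ldots,a_r)$ and $P_\alpha=P_{a_1}\cdots P_{a_r}$, adjointness, \eqref{eq-shuffle} and the symmetry of the form give
\begin{equation}\label{eq-gram}
(P_\alpha,P_\beta)=V_n(q)_{\alpha\beta}\prod_{i=1}^rq^{\binom{a_i}2}\gamma_{a_i}(q).
\end{equation}

\begin{cor}\label{cor-det}
Let $\nu(n,m)$ be the total number of parts equal to $m$ in all the compositions of $n$. Over $\Q(t)$,
\begin{equation*}
\det\big((h_\alpha,h_\beta)\big)_{|\alpha|=|\beta|=n}=\det V_n(t)\prod_{m=1}^n\Big(t^{\binom m2}\gamma_m(t)\Big)^{\nu(n,m)},
\end{equation*}
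and $\det V_n$ is, up to sign, a product of cyclotomic polynomials.
\end{cor}

\begin{proof}
The change of basis from $h_\alpha$ to $P_\alpha$ is unitriangular, so the formula follows from \eqref{eq-gram}. Apply Lemma \ref{lem-free} to the map from the free algebra on primitive letters $1,\ldots,n$ to the shuffle algebra. It shows that every complex root of $\det V_n$ is a root of unity. Since $\det V_n\in\Z[t]$ has constant term $1$, the last claim follows.
\end{proof}

\section{The degenerate values of $q$}\label{sec-zeros}

\subsection{A series for $\gamma_n$ and finiteness of the relations}

For $v\in\N^{n-1}$, put $|v|=\sum_kv_k$ and
\begin{equation*}
N(v)=\sum_{1\leq i<j\leq n}\max(v_i,v_{i+1},\ldots,v_{j-1}).
\end{equation*}

\begin{prop}\label{prop-series}
We have $N(v)\geq n|v|/2$. For complex $t$ with $|t|<1$,
\begin{equation}\label{eq-series}
\gamma_n(t)=\sum_{v\in\N^{n-1}}(-1)^{|v|}t^{N(v)},
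\end{equation}
and the series converges absolutely.
\end{prop}

\begin{proof}
Let $K$ be the support of $v$ and let $1_K$ be its indicator vector. The number $\kappa(K)$ counts the pairs $i<j$ in $\{1,\ldots,n\}$ for which $\{i,\ldots,j-1\}$ meets $K$. Hence
\begin{equation}\label{eq-peel}
N(v)=\kappa(K)+N(v-1_K).
\end{equation}
The composition $(a_i)$ corresponding to $K$ has $|K|+1$ parts, so $n-a_i\geq|K|$ for each $i$. Thus $2\kappa(K)=\sum_ia_i(n-a_i)\geq n|K|$. Induction on $|v|$ now gives the inequality, and absolute convergence follows from it.

Let $\tilde g_J$ be the part of the sum \eqref{eq-series} over those $v$ whose support is contained in $J$. As $v$ runs over the vectors with support exactly $K$, the vector $v-1_K$ runs over all vectors with support contained in $K$. So by \eqref{eq-peel} the $\tilde g_J$ satisfy \eqref{eq-g}, and therefore $\tilde g_J=g_J$.
\end{proof}

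\begin{cor}\label{cor-bound}
Let $q\in\C$ with $|q|\neq0,1$, and put $M=\max(|q|,|q|^{-1})$. Every $n\in Z(q)$ satisfies
\begin{equation*}
M^n\leq4(n-1)^2.
\end{equation*}
\end{cor}

\begin{proof}
By Proposition \ref{prop-P} we have $Z(q)=Z(1/q)$, so we may assume $|q|<1$. Put $y=|q|^{n/2}$. Proposition \ref{prop-series} gives
\begin{equation*}
|\gamma_n(q)-1|\leq\sum_{v\neq0}y^{|v|}=(1-y)^{-(n-1)}-1.
\end{equation*}
If $(n-1)y<1/2$, then $(1-y)^{n-1}\geq1-(n-1)y>1/2$, and so $\gamma_n(q)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-structure}(2)]
Write $\gamma_n=f_n/D_n$, where $f_n\in\Z[t]$ and $D_n$ is a product of polynomials $1\pm t^k$. Since $\gamma_n(0)=1$, we have $f_n(0)=1$. In positive characteristic $q$ is transcendental over the prime field, so $Z(q)$ is empty.

In characteristic zero, suppose that $Z(q)$ is not empty. Then $1/q$ is a root of a monic integer polynomial. It is not a root of unity, so by Kronecker's theorem it has a complex conjugate of absolute value greater than $1$. The set $Z(q)$ is unchanged by Galois conjugation of $q$, and hence it is finite by Corollary \ref{cor-bound}. By part (1), the Hilbert series is $(1-\sum_{n\geq1,\,n\notin Z(q)}z^n)^{-1}$, which is the stated function.
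\end{proof}

\subsection{Positivity}

\begin{prop}\label{prop-probability}
Let $0<q<1$ and $n\geq2$. Give each pair $1\leq i<j\leq n$ an independent random label $\xi_{ij}\in\N$, with $\Pr(\xi_{ij}\geq m)=q^m$ for all $m\in\N$. For $k\in[n-1]$, put $\mu_k=\min\{\xi_{ij}:i\leq k<j\}$. Then
\begin{equation*}
\gamma_n(q)=\Pr(\mu_1,\ldots,\mu_{n-1}\text{ are all even})\geq1-q.
\end{equation*}
\end{prop}

\begin{proof}
We have $v_k\leq\mu_k$ for all $k$ exactly when $\xi_{ij}\geq\max(v_i,\ldots,v_{j-1})$ for all $i<j$. This event has probability $q^{N(v)}$. By the absolute convergence of \eqref{eq-series}, $\gamma_n(q)$ is therefore the expectation of
\begin{equation*}
\prod_{k=1}^{n-1}\ \sum_{v_k=0}^{\mu_k}(-1)^{v_k}.
\end{equation*}
This product is $1$ if all the $\mu_k$ are even and $0$ otherwise. With probability $1-q$ we have $\xi_{1n}=0$, and then every $\mu_k$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-location}]
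By Proposition \ref{prop-probability} and the equality $Z(q)=Z(1/q)$, the set $Z(q)$ is empty for positive $q\neq1$. Such $q$ are not degenerate, by Theorem \ref{thm-structure}. It follows that the signature of the form on $\sym'_n$ is constant for $0<q<1$. By \eqref{eq-gram}, the Gram matrix of the $P_\alpha$ is block diagonal, with one block for each partition of $n$. Each block is a positive multiple of a block of $V_n(q)$, and $V_n(q)$ tends to the identity as $q\to0$. This proves (1).

For (2), let $q$ be degenerate with $|q|\neq0,1$, and choose $n\in Z(q)$. The formulas of Section \ref{sec-data} show that $n\geq4$. Then $4(n-1)^2\leq6^{n/2}$, so $M\leq\sqrt6$ by Corollary \ref{cor-bound}. For any $M_0>1$, the same corollary shows that the degenerate values with $M\geq M_0$ are zeros of finitely many of the nonzero rational functions $\gamma_n$. So there is no accumulation point off the unit circle. Every point of the circle is one, because all roots of unity are degenerate.
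\end{proof}

\section{Roots of unity and growth}\label{sec-growth}

At $q=0$ we have $\sym=\Bbbk[h_1]$ and $\rho=1$. Until Subsection \ref{subsec-proof}, $q$ is any nonzero element of $\Bbbk$. Put $d_n=\dim\sym_n$. Multiplication by $h_1$ is injective, so $1\leq d_n\leq d_{n+1}$.

\subsection{The growth rate}

\begin{lem}\label{lem-limit}
The limit $\rho(q)=\lim d_n^{1/n}$ exists. It equals $2$ if $\I=0$, and it is less than $2$ otherwise.
\end{lem}

\begin{proof}
Call a composition $\alpha$ \emph{normal} if, in $\sym$, the element $h_\alpha$ is not a combination of lexicographically smaller $h_\beta$ of the same degree. There are $d_n$ normal compositions of $n$, and consecutive parts of a normal composition form a normal composition.

Record a normal composition of $n$ by its set of partial sums, including $0$ and $n$. Cover $\{0,\ldots,n\}$ by $\lceil(n+1)/a\rceil$ windows of $a$ consecutive integers. A nonempty intersection of the set with a window is determined by its least element together with a normal composition of size less than $a$. So each window admits at most $1+a^2d_a$ patterns, and
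$\limsup d_n^{1/n}\leq(1+a^2d_a)^{1/a}$ for every $a$. Taking the lower limit over $a$ shows that $\rho(q)$ exists.

If $\I=0$, then $d_n=2^{n-1}$ for $n\geq1$. Otherwise, for some $a$ there is a composition of $a-1$ which is not normal. Then each window admits at most $2^a-1$ patterns, and $\rho(q)<2$.
\end{proof}

\subsection{Dyck words}

\begin{lem}\label{lem-nichols}
Let $X$ be a finite linearly independent set of homogeneous primitive elements in a $q$-bialgebra $H$, regarded as an alphabet. Then $\dim H_n\geq\dim\B(X)_n$ for all $n$.
\end{lem}

\begin{proof}
For $x\in X$, choose a functional $f_x$ on $H$, supported in degree $|x|$, with $f_x(y)=\delta_{xy}$ for $y\in X$. For a word $w=w_1\cdots w_m$, put $f_w=(f_{w_1}\otimes\cdots\otimes f_{w_m})\Delta^{(m)}$. Form the matrix of values of the $f_w$ on the products $u_1\cdots u_k\in H_n$ with $u_i\in X$. By \eqref{eq-shuffle} it is block triangular with respect to length, and its diagonal blocks record the coefficient of $w$ in $u_1*\cdots*u_k$. The ranks of these blocks add up to $\dim\B(X)_n$.
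\end{proof}

Call an alphabet $X$ \emph{admissible} if $d_n\geq\dim\B(X)_n$ for all $n$. By the lemma, any finite set of power sums $p_n$ which exist is admissible. We now build large admissible alphabets from small ones.

Let $\theta:X\to\Z$ be any function, extended additively to words. A word is \emph{Dyck} if $\theta$ vanishes on it and is nonnegative on all of its prefixes. A nonempty Dyck word is \emph{prime} if $\theta$ is positive on all of its nonempty proper prefixes.

\begin{lem}\label{lem-dyck}
Let $X$ be admissible. Let $Y\subset\B(X)$ be a finite linearly independent set of homogeneous elements, each of which is a combination of prime words. Then $Y$, regarded as a new alphabet, is admissible.
\end{lem}

\begin{proof}
A shuffle of Dyck words is Dyck, so the Dyck words span a subalgebra of $\Sh(X)$. On this subalgebra, let $\Delta_0$ be the part of deconcatenation in which the left factor has $\theta=0$. It cuts a Dyck word into two Dyck words in all possible ways, so it is coassociative. It is multiplicative, since two prefixes of Dyck words can have total $\theta$ equal to zero only if each has $\theta=0$. We obtain a $q$-bialgebra in which prime words are primitive. The subalgebra $H$ generated by $Y$ is therefore a $q$-bialgebra under $\Delta_0$, and $H\subseteq\B(X)$. Lemma \ref{lem-nichols} gives $d_n\geq\dim\B(X)_n\geq\dim H_n\geq\dim\B(Y)_n$.
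\end{proof}

For a letter $x$ and a homogeneous $w\in\Sh(X)$, put $[x,w]=x*w-q^{|x||w|}w*x$. If $w$ is a word, then
\begin{equation}\label{eq-bracket}
[x,w]=\sum_{w=w'w'',\ w''\neq\emptyset}q^{|x||w'|}\big(1-q^{2|x||w''|}\big)\,w'xw''.
\end{equation}
In particular, every word in $[x_1,[x_2,\ldots,[x_k,y]\ldots]]$ ends in $y$. All these words are prime if $\theta(x_i)=1$ for each $i$ and $\theta(y)=-k$.

\begin{prop}\label{prop-amplify}
Let $X$ be an admissible alphabet whose letters have degree at most $d$. Suppose there is a scalar $\zeta\neq1$ with $q^{2|x||y|}=\zeta$ for all $x,y\in X$. Put $k=3$ if the order of $\zeta$ is a power of $2$, and $k=2$ otherwise. If $X$ has at least $k^2m$ letters, where $m$ is a positive integer, then $\rho(q)\geq m^{1/d}$.
\end{prop}

\begin{proof}
Choose disjoint subsets $X_1,\ldots,X_k$ of $X$, each of size $km$. Let $\theta$ be $1-k$ on $X_k$ and $1$ elsewhere. Let $Y$ consist of the elements $[x_1,x_2]$ if $k=2$, or $[x_1,[x_2,x_3]]$ if $k=3$, where $x_i\in X_i$. They are nonzero: by \eqref{eq-bracket}, the coefficient of $x_1x_2$ in the first is $1-\zeta$, and that of $x_2x_1x_3$ in the second is $q^{|x_1||x_2|}(1-\zeta)^2$. Different choices of the $x_i$ involve different sets of letters, so the elements are linearly independent. By Lemma \ref{lem-dyck}, $Y$ is admissible.

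The alphabet $Y$ has $(km)^k\geq k^2m^k$ letters. It satisfies the hypotheses with $(m,d,\zeta)$ replaced by $(m^k,kd,\zeta^{k^2})$; the choice of $k$ ensures that $\zeta^{k^2}\neq1$ and that the same $k$ is used again. After $j$ steps we have an admissible alphabet with at least $m^{k^j}$ letters, all of degree at most $k^jd$. The letters of an alphabet are linearly independent in its Nichols algebra, so
$k^jd\cdot d_{k^jd}\geq m^{k^j}$. Now let $j\to\infty$.
\end{proof}

\subsection{Power sums at roots of unity}

Proposition \ref{prop-P} applies over $\Q(t)$. If $D\in\Z[t]$ clears the denominators of $P_n$, then $DP_n$ is primitive over $\Z[t]$, and it specializes to a primitive element for every $q$ in every field. Hence
\begin{equation}\label{eq-exists}
p_n\text{ exists whenever the polynomial }t^{\binom n2}D\gamma_n\text{ is nonzero at }q.
\end{equation}
From Section \ref{sec-data} we see that $p_1,p_2,p_3$ exist if $q\neq0,-1$. If $q$ has order $3$ then $p_4$ exists too, because $q^6+2q^4-q^3+2q^2+1=-1$.

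Further power sums come from quantum Serre elements. Their primitivity is standard \cite{Ros,AS}, and we include the computation.

\begin{lem}\label{lem-serre}
Let $q$ have order $L\geq2$, and let $\varepsilon=\pm1$ and $1\leq s\leq L/2$. Suppose that $p_a$ and $p_b$ exist, where $a\equiv\varepsilon$ and $b\equiv\varepsilon s\pmod L$. Then $p_c$ exists for $c=b+(L-2s+1)a$. This degree satisfies $c>a$ and $c\equiv\varepsilon(1-s)\pmod L$.
\end{lem}

\begin{proof}
Note that $q^{a^2}=q$ and $q^{ab}=q^s$. Put $x=p_a$, $u_0=p_b$ and $u_{k+1}=xu_k-q^{k+s}u_kx$. We claim that
\begin{equation*}
\Delta(u_k)=u_k\otimes1+\sum_{i=0}^k\binom ki_{\!q}\ \prod_{j=i}^{k-1}\big(1-q^{j+2s}\big)\ x^{k-i}\otimes u_i.
\end{equation*}
Indeed, the operation $w\mapsto\Delta(x)w-q^{k+s}w\Delta(x)$ sends $u_k\otimes1$ to $u_{k+1}\otimes1$, and it sends $x^{k-i}\otimes u_i$ to
\begin{equation*}
\big(1-q^{k+i+2s}\big)\,x^{k-i+1}\otimes u_i+q^{k-i}\,x^{k-i}\otimes u_{i+1}.
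\end{equation*}
The claim follows by induction from the two $q$-Pascal identities.

Take $k=L-2s+1$. Each term with $i<k$ contains the factor $1-q^L=0$, so $u_k$ is primitive. Finally, $\chi(u_k)=\prod_{j=s}^{L-s}(1-q^j)\neq0$.
\end{proof}

\begin{cor}\label{cor-many}
If $q$ has order $L\geq4$, then $p_n$ exists for infinitely many $n\equiv1\pmod L$.
\end{cor}

\begin{proof}
First, $p_{L-2}$ exists. For $L=4,5$ it is $p_2$ or $p_3$, and for $L\geq6$ we apply Lemma \ref{lem-serre} with $a=1$ and $b=s=3$. Now use the lemma with $s=2$. With $b=2$, it turns any $p_a$ with $a\equiv1$ into a power sum of larger degree congruent to $-1$. With $b=L-2$, it turns the latter into one of still larger degree congruent to $1$. Start at $a=1$ and repeat.
\end{proof}

\subsection{Proof of Theorem \ref{thm-growth}}\label{subsec-proof}

\begin{proof}[Proof of part (1)]
For $q=\pm1$, the dimension $d_n$ is the number of partitions of $n$ \cite[Section 2.1 and Corollary 2.12]{EK}, so $\rho=1$. The case $q=0$ was noted above. If $q$ is nonzero and not a root of unity, then $h_1$ and $h_2$ generate a free subalgebra by Theorem \ref{thm-structure}, so $\rho>1$. If $q$ has order $L\geq4$, take $18$ of the power sums in Corollary \ref{cor-many} and apply Proposition \ref{prop-amplify} with $\zeta=q^2$ and $m=2$.

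It remains to treat $q$ of order $3$. We begin with the admissible alphabet $\{p_1,p_2,p_4\}$ and apply Lemma \ref{lem-dyck} three times, computing with \eqref{eq-bracket}.
\begin{itemize}
\item Put $y=p_2$, with $\theta(y)=-2$ and $\theta(p_1)=\theta(p_4)=1$. For $a,b\in\{p_1,p_4\}$, possibly equal, we have
\begin{equation*}
[a,[b,y]]=q(1-q)^2\,bay.
\end{equation*}
This gives an admissible alphabet of four letters, all of degree $1$ modulo $3$.
\item Call one of these four letters $z$. Put $\theta(z)=-3$, and $\theta=1$ on the other three. For distinct $a,b$ among those three, the coefficient of $aabz$ in $[a,[a,[b,z]]]$ is $q(1-q)^2(1-q^2)\neq0$. The six ordered pairs $(a,b)$ give different multisets of letters. We obtain an admissible alphabet of six letters, again of degree $1$ modulo $3$.
\item Put $\theta=1$ on three of these six letters and $\theta=-1$ on the others. The elements $[a,b]=(1-q^2)ab$, with $\theta(a)=1$ and $\theta(b)=-1$, form an admissible alphabet of nine letters, all of degree $2$ modulo $3$.
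\end{itemize}
Proposition \ref{prop-amplify} now applies with $\zeta=q^2$ and $k=m=2$, and it gives $\rho>1$.
\end{proof}

\begin{proof}[Proof of part (2)]
The first assertion is Lemma \ref{lem-limit}, together with the case $q=0$. For the second, fix a large prime $d$. For all but finitely many $q\in\Bbbk$, the following hold:
\begin{equation*}
q\neq0,\qquad q^{2d^2}\neq1,\qquad\det V_d(q)\neq0,\qquad p_1,\ldots,p_d\text{ exist}.
\end{equation*}
Indeed, $\det V_d$ has constant term $1$. So do the polynomials $D\gamma_n$ in \eqref{eq-exists}, if we take $D$ to be a product of factors $1\pm t^k$. For such $q$ the alphabet $X=\{p_1,\ldots,p_d\}$ is admissible, and $\B(X)$ contains every word of degree $d$.

Let $j=(d+1)/2$ and $\theta(p_a)=ja-d$. Each of the $\binom{d-1}{j-1}$ words of degree $d$ and length $j$ has $\theta=0$. Since $d$ is prime, the $j$ proper prefixes of such a word (the empty one included) have distinct values of $\theta$ modulo $d$. Rotating the word so that it starts just after the prefix with least $\theta$ therefore makes it prime. So there are at least
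\begin{equation*}
\frac1j\binom{d-1}{j-1}\geq\frac{2^{d-1}}{d^2}
\end{equation*}
prime words of degree $d$. They form an admissible alphabet by Lemma \ref{lem-dyck}. Proposition \ref{prop-amplify}, with $\zeta=q^{2d^2}$, gives
\begin{equation*}
\rho(q)\geq\Big\lfloor\frac{2^{d-1}}{9d^2}\Big\rfloor^{1/d}.
\end{equation*}
The right side tends to $2$ as $d\to\infty$.
\end{proof}

\begin{proof}[Proof of part (3)]
If $q$ is nonzero and not a root of unity, apply Theorem \ref{thm-structure}. Otherwise, some positive power of $h_1$ is nonzero and central in $\sym$. Suppose that $\I$ were generated in degrees less than $n$, where $n\geq2$. Then $\sym$ would be the free product of the subalgebra generated by $h_1,\ldots,h_{n-1}$ with $\Bbbk\langle h_n,h_{n+1},\ldots\rangle$. In such a free product, no nonscalar element of the first factor commutes with $h_n$. This is a contradiction.
\end{proof}

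\section{Appendix: Data}\label{sec-data}

Write $(k)_t=1+t+\cdots+t^{k-1}$ and $F(t)=t^6+2t^4-t^3+2t^2+1$. We have $\gamma_1=1$, and \eqref{eq-g} gives the following values.
\begin{align*}
n=2:\quad&\gamma_2=\frac1{1+t},\\[4pt]
n=3:\quad&g_{\{1\}}=g_{\{2\}}=\frac1{1+t^2},\qquad\gamma_3=\frac{1+t}{(1+t^2)(3)_t},\\[4pt]
n=4:\quad&g_{\{1\}}=g_{\{3\}}=\frac1{1+t^3},\qquad g_{\{2\}}=\frac1{1+t^4},\qquad g_{\{1,3\}}=\frac{(3)_t}{(1+t^3)(5)_t},\\
&g_{\{1,2\}}=g_{\{2,3\}}=\frac{(7)_t}{(1+t^3)(1+t^4)(5)_t},\qquad
\gamma_4=\frac{(1+t)F(t)}{(1+t^2)(1+t^3)(1+t^4)(5)_t}.
\end{align*}
In each degree, the displayed denominator of $\gamma_n$ is a common denominator $D$ for all the $g_J$. The polynomial in \eqref{eq-exists} is then $t$, $t^3(1+t)$ and $t^6(1+t)F(t)$ for $n=2,3,4$ respectively.

\begin{example}
Let $q$ be a complex root of $F$, which by \cite[Section 5.2]{EK} is not a root of unity. Then $4\in Z(q)$. The algebra $\sym$ is free, but the relation $P_4=0$ expresses $h_4$ in terms of $h_1,h_2,h_3$, and there is no nonzero primitive element of degree $4$.
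\end{example}

Corollary \ref{cor-det} accounts for two patterns in the tables of \cite[Section 5.2]{EK}. A non-cyclotomic factor which first appears in degree $m$ is listed there with multiplicities $1,2,5,12$ in degrees $m,m+1,m+2,m+3$, as far as the tables go. These are the numbers $\nu(n,m)$. Also, the set of nonzero degenerate values is closed under $q\mapsto1/q$, which reflects the symmetry of $\gamma_m$ in Proposition \ref{prop-P}.

\end{document}
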